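\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{goal}{Goal and Main Results}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tp}[1]{{}^t{#1}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
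\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\Re}{\operatorname{Re}}

\title[Bounded intertwiners on double flag varieties]{Bounded intertwiners on real double flag varieties for the symplectic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nishiyama and {\O}rsted constructed two integral transforms between degenerate principal series of $\mathrm{Sp}_{2n}(\R)$ and of its Levi subgroup $\GL_n(\R)$, with sufficient conditions for boundedness. We find the exact region of boundedness, both for the integrals and for their meromorphic continuations. We also classify all bounded intertwiners between the two Hilbert spaces, except at finitely many values of one parameter, where at most one operator per open orbit is left undecided.
\end{abstract}

\maketitle

\section*{Introduction}

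Symmetry breaking operators between principal series are usually studied on smooth vectors (see, e.g., \cite{KS}, \cite{Fr}). Whether they extend to the natural Hilbert spaces is a separate question. Nishiyama and {\O}rsted \cite{NO} took it up for the double flag variety $G/P_S\times L/Q$. Here $G=\mathrm{Sp}_{2n}(\R)$, $P_S$ is the Siegel parabolic subgroup, $L=\GL_n(\R)$ is its Levi part, and $L/Q=\Xi_d$ is the Grassmannian of $d$-planes, $1\le d\le n-1$. This paper replaces their sufficient conditions by necessary and sufficient ones.

We begin with the notation. All matrices are real, and $x[y]=\tp{y}xy$. The real parts of complex parameters $\nu,\mu,\beta$ are written $\nu_0,\mu_0,\beta_0$. For $p+q=n$, let $\Omega(p,q)\subset\Sym_n$ be the set of matrices of signature $(p,q)$. It contains $I_{p,q}=\diag(1_p,-1_q)$ and carries the invariant measure $d^*z=|\det z|^{-(n+1)/2}dz$. The degenerate principal series of $G$ is realized on
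\[
\cH^G_\nu=L^2\bigl(\Sym_n,\ \det(1+z^2)^{\nu_0-\frac{n+1}2}dz\bigr)=\bigoplus_{p+q=n}\cH^G_\nu(p,q),
\]
where $g\in L$ acts by $f(z)\mapsto|\det g|^{-\nu}f(g^{-1}z\,\tp{g}^{-1})$ and the summands consist of the functions carried by $\Omega(p,q)$.

Let $\Mat^\circ_{n,d}$ be the set of $n\times d$ matrices of rank $d$. The degenerate principal series $\cH^L_\mu$ consists of functions on $\Mat^\circ_{n,d}$ with $F(yh)=|\det h|^{-\mu}F(y)$ for $h\in\GL_d$, and $\pi_\mu(g)F(y)=F(g^{-1}y)$. Restriction to orthonormal frames, with their invariant probability measure $dy$, identifies $\cH^L_\mu$ with $L^2(\Xi_d)$. The two transforms are
\begin{align*}
\cP f(y)&=\int_{\Omega(p,q)}f(z)\,|\det z|^{\nu/2}\,|\det z^{-1}[y]|^{-\mu/2}\,d^*z,\\
\cQ F(z)&=|\det z|^{-(\nu+d)/2}\int F(y)\,|\det z^{-1}[y]|^{(\mu-n)/2}\,dy .
\end{align*}
By \cite[Theorems 7.1 and 7.2]{NO}, $\cP:\cH^G_\nu(p,q)\to\cH^L_\mu$ is bounded if $\mu_0\le0$ and $\nu_0+\mu_0\ge n+1$, and $\cQ:\cH^L_\mu\to\cH^G_\nu$ is bounded if $\mu_0\ge n$ and $\nu_0+\mu_0\le n-d$. Over $\{\det z\ne0\}$ both kernels continue meromorphically in $\mu$.

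\begin{goal}
Put $r=\min(p,q,d,n-d)$ and $r_*=\min(d,n-d)$.

(1) To find the exact region of boundedness. Suppose that $\mu$ is not a pole. We show that $\cP$ is bounded for all $(p,q)$ if and only if
\[
\nu_0>\max(n,\ n-\mu_0,\ d+\mu_0)\quad\text{and}\quad\mu_0\le n-\tfrac{r_*-1}2,
\]
and that $\cQ$ is bounded if and only if
\[
\nu_0<1+\min(0,\ \mu_0,\ n-d-\mu_0)\quad\text{and}\quad\mu_0\ge\tfrac{r_*-1}2 .
\]
See Corollary~\ref{cor:exact}, and Corollary~\ref{cor:abs} for absolute convergence.

(2) To classify the bounded intertwiners between $\cH^G_\nu(p,q)$ and $\cH^L_\mu$, in both directions. They form a space of dimension $r+1$ on an explicit region, poles included. Off this region the space is zero, except that for finitely many integers $\mu$ we prove only that its dimension is at most one. See Theorems~\ref{thm:P} and \ref{thm:Q}.
\end{goal}

Both results follow from Theorem~\ref{thm:main}, on Poisson transforms into weighted $L^2$-spaces on $\GL_n(\R)/\OO(p,q)$. The new regions extend beyond the range where the kernels are locally integrable. In particular they reach the line $\mu_0=n/2$, on which $\pi_\mu$ is unitary for $\mathrm{SL}_n(\R)$.

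We add some comments on earlier work. The geometric part of \cite{NO} was taken further by Nishiyama and Tauchi \cite{NT}, who classified all orbits when $Q$ is a Borel subgroup. We know of no earlier improvement of the analytic part. Poisson transforms on spaces such as $\GL_n(\R)/\OO(p,q)$ go back to Oshima and Sekiguchi \cite{OS}, and the invariant distributions which serve as our kernels were studied by Muro \cite{Mu1,Mu2}. The lemmas of \S\ref{sec:rel} belong to these theories, and we claim no novelty for them. We quote a growth estimate from \cite{Ban,KSS} and use Stein's interpolation method \cite{St}. Lemma~\ref{lem:maj} is a variant of Herz's majorization principle. The local $L^2$-bound for Fourier transforms of measures in \S\ref{sec:middle} is in the spirit of Agmon and H\"ormander \cite{AH}.

\section{Relatively invariant distributions}\label{sec:rel}

For an open $\GL_d$-stable set $\cO\subset\Sym_d$, let $\cK_\beta(\cO)$ be the space of distributions on $\cO$ with $k(S[g])=|\det g|^{2\beta}k(S)$. Let $k_{\beta,j}$ equal $|\det S|^\beta$ on matrices of signature $(j,d-j)$, and zero elsewhere. The Cayley identity
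\[
\det(\partial)\,k_{\beta+1,j}=\pm\prod_{i=0}^{d-1}\bigl(\beta+1+\tfrac i2\bigr)\,k_{\beta,j}
\]
continues $k_{\beta,j}$ to a meromorphic family of tempered distributions. It also shows that, on any vertical strip, there is a nonzero polynomial $b$ such that $b(\beta)k_{\beta,j}$ is holomorphic and bounded by a fixed Schwartz seminorm.

Let $d=p_0+q_0+r$, and let $\cO$ be the set of $S$ with at least $p_0$ positive and at least $q_0$ negative eigenvalues. The map
\[
\GL_d\times\Sym_r\to\cO,\qquad(g,S')\mapsto(I_{p_0,q_0}\oplus S')[g]
\]
is a surjective submersion. It pulls $k\in\cK_\beta(\cO)$ back to $|\det g|^{2\beta}k^\flat(S')$, and this defines an injection $k\mapsto k^\flat\in\cK_\beta(\Sym_r)$.

\begin{lemma}\label{lem:dim}
For every $\beta\in\C$ we have $\dim\cK_\beta(\cO)=r+1$. Each element is the restriction of a linear combination of Laurent coefficients at $\beta$ of the families $k_{\cdot,j}$.
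\end{lemma}

\begin{proof}
For the upper bound, take $k\in\cK_\beta(\Sym_r)$. It is homogeneous, hence tempered, and it is $\OO(r)$-invariant. So it is determined by the functional $\ell(f)=\br{k,fe^{-\tr S^2}}$ on invariant polynomials.

For $j\ge1$, the vector field $V_j(S)=S^j$ is a combination, with polynomial coefficients, of the fields of the $\GL_r$-action. This gives $V_jk=\beta\tr(S^{j-1})\,k$. Integrating by parts, we get $\ell(\tr(S^{j+1})f)=\ell(f')$ with $f'$ invariant of degree at most $\deg f+j-1$. Thus $\ell$ is determined by its values on a graded complement of the ideal $(\tr S^2,\tr S^3,\dots)$. Modulo this ideal $\det(1+tS)\equiv\exp(t\tr S)$, so $(\tr S)^{r+1}\equiv0$. Hence the codimension of the ideal is at most $r+1$.

For the lower bound, consider the combinations of the $r+1$ families $k_{\cdot,j}|_\cO$, $p_0\le j\le p_0+r$, whose coefficients are meromorphic germs at $\beta$. If a combination is holomorphic, so are its coefficients, as one sees on the open orbits. The holomorphic combinations therefore form a free module $M$ of rank $r+1$ over the ring of holomorphic germs. The kernel of evaluation at $\beta$ is the maximal ideal times $M$. So the values form a subspace of $\cK_\beta(\cO)$ of dimension $r+1$.
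\end{proof}

The Fourier transform maps $\cK_\beta(\Sym_d)$ to $\cK_{\beta^*}(\Sym_d)$, where $\beta^*=-\beta-\frac{d+1}2$. If $\Re\beta^*>-1$, the locally integrable functions $k_{\beta^*,j}$ form a basis of the latter space. Every $k\in\cK_\beta(\Sym_d)$ then has the form
\begin{equation}\label{eq:fourier}
k(S)=\int\gamma(\tau)\,|\det\tau|^{\beta^*}e^{i\tr\tau S}\,d\tau ,
\end{equation}
where $\gamma(\tau)=\gamma_j$ depends only on the number $j$ of positive eigenvalues of $\tau$.

We also need the leading principal minors $\Delta_1,\dots,\Delta_n$ on $\Sym_n$.

\begin{lemma}\label{lem:minors}
Let $f_1,\dots,f_n\ge0$ satisfy $f_i+\dots+f_{j-1}<\frac{j-i+1}2$ for $1\le i<j\le n+1$. Then $h=\prod_j|\Delta_j|^{-f_j}$ is locally integrable.
\end{lemma}

\begin{proof}
Suppose not, and let $\theta_0\in(0,1]$ be the supremum of those $\theta$ for which $h^\theta$ is locally integrable. By resolution of singularities the supremum is not attained, so $Z_\theta=\int_{|x|\le1}h^\theta dx\to\infty$ as $\theta\uparrow\theta_0$. The measures $Z_\theta^{-1}h^\theta dx$ are homogeneous of bounded degree, and hence have a nonzero weak limit point. This measure is carried by $\{\prod\Delta_j=0\}$, and it transforms like $h^{\theta_0}dx$ under $x\mapsto x[g]$ for upper triangular $g$.

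By symmetric Gaussian elimination, each orbit of the triangular group contains a signed partial permutation matrix (cf.\ \cite{NT}). So the orbit of one such matrix $x_0$, with $\prod\Delta_j(x_0)=0$, has positive measure. On this orbit the measure is a smooth relatively invariant density. Consequently
\begin{equation}\label{eq:stab}
\prod_j|g_{11}\cdots g_{jj}|^{-2\theta_0f_j}\,|\det(g|_N)|=1
\end{equation}
for every triangular $g$ fixing $x_0$, where $N$ is the normal space to the orbit.

Let $i$ be the first index with $(x_0)_{ii}=0$. Let $j>i$ be the position of the nonzero entry in row $i$, with $j=n+1$ if there is none. Take $g$ diagonal with $g_{ii}=t$, with $g_{jj}=t^{-1}$ if $j\le n$, and with all other entries $1$. The tangent space is spanned by the symmetric matrix units at the positions $\{a,l\}$ such that $(x_0)_{aa'}\ne0$ for some $a'\le l$. So the normal positions involving $i$ or $j$ are exactly the $\{i,l\}$ with $i\le l<j$, and $\det(g|_N)=t^{j-i+1}$. Now \eqref{eq:stab} gives $2\theta_0(f_i+\dots+f_{j-1})=j-i+1$, a contradiction.
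\end{proof}

\section{Poisson transforms on the open orbits}

Fix $\Omega=\Omega(p,q)$ and put
\[
\beta=\tfrac{\mu-n}2,\qquad p_0=\max(d-q,0),\qquad q_0=\max(d-p,0).
\]
Then $d-p_0-q_0=r=\min(p,q,d,n-d)$. Let $\cO$ be as in \S\ref{sec:rel}.

A \emph{Poisson transform} with parameter $\mu$ is a continuous linear map $T:C^\infty(\Xi_d)\to\mathcal D'(\Omega)$ such that
\begin{equation}\label{eq:equiv}
T(\pi_\mu(g)F)(x)=|\det g|^d\,TF(x[g])\qquad(g\in L).
\end{equation}

\begin{lemma}\label{lem:class}
The Poisson transforms are exactly the maps
\[
T_kF(x)=\int F(y)\,k(x[y])\,dy,\qquad k\in\cK_\beta(\cO).
\]
They take values in $C^\infty(\Omega)$ and form a space of dimension $r+1$.
\end{lemma}

\begin{proof}
Extend the Schwartz kernel of $T$ to $\Omega\times\Mat^\circ_{n,d}$ by $K(x,yh)=|\det h|^{\mu-n}K(x,y)$. Since $\int\pi_n(g)F\,dy=|\det g|^d\int F\,dy$, condition \eqref{eq:equiv} means that $K(x[g],y)=K(x,gy)$. The map $(x,y)\mapsto x[y]$ is a submersion, even for fixed $x$. Its image is $\cO$, and its fibres are the $L$-orbits by Witt's theorem (cf.\ \cite[Lemma 4.2]{NO}). Hence $K=k(x[y])$ for a unique $k\in\cK_\beta(\cO)$, and $K$ depends smoothly on $x$. Lemma~\ref{lem:dim} gives the dimension.
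\end{proof}

For $A,B\in\R$ put
\[
w_{A,B}(x)=|\det x|^A\det(1+x^2)^{-(A+B)/2}.
\]
We call $T$ \emph{$(A,B)$-bounded} if $\int_\Omega|TF|^2w_{A,B}\,d^*x\le C\|F\|^2$ for all smooth $F$, the norm being that of $L^2(\Xi_d)$. Let
\[
\Sigma=\{j\in\Z_{\ge0}\mid d-j\text{ or }n-d-j\text{ is positive and odd}\}\subset\{0,\dots,n-2\}.
\]

\begin{theorem}\label{thm:main}
Let $\mu\in\C$, and consider the conditions
\begin{gather}
A>\tfrac{n-1}2+\max(0,\,d-\mu_0),\qquad B>\tfrac{n-1}2+\max(-d,\,\mu_0-n),\label{eq:I}\\
r=0\quad\text{or}\quad\mu_0\ge\tfrac{r-1}2 .\label{eq:II}
\end{gather}
\begin{enumerate}
\item If both hold, every Poisson transform is $(A,B)$-bounded.
\item If \eqref{eq:II} fails, no nonzero Poisson transform is $(A,B)$-bounded.
\item If \eqref{eq:I} fails, the same conclusion holds, except possibly when $r\ge1$ and $\mu\in\Sigma$. In that case the $(A,B)$-bounded transforms form a space of dimension at most one.
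\end{enumerate}
In particular, for every $\mu$, all Poisson transforms are $(A,B)$-bounded if and only if \eqref{eq:I} and \eqref{eq:II} hold.
\end{theorem}

Parts (2), (1) and (3) are proved in \S\ref{sec:local}, \S\ref{sec:global} and \S\ref{sec:bdry} respectively. We first record a symmetry and a growth estimate.

\begin{lemma}\label{lem:dual}
Identify $F$ on $\Xi_d$ with $F'$ on $\Xi_{n-d}$ by $F'(U^\perp)=F(U)$. Then $T'F'(x)=|\det x|^\beta\,TF(x^{-1})$ defines a bijection between the Poisson transforms for $(d,\mu)$ and those for $(n-d,\mu)$. Moreover, $T$ is $(A,B)$-bounded if and only if $T'$ is $(B+n-\mu_0,\,A-n+\mu_0)$-bounded.
\end{lemma}

\begin{proof}
For complementary orthonormal frames, Jacobi's identity reads $\det h[y]=\det h\cdot\det h^{-1}[y^\perp]$. It shows that $(\pi_\mu(g)F)'=|\det g|^\mu\pi_\mu(\tp{g}^{-1})F'$, which gives \eqref{eq:equiv} for $T'$. The last claim follows from $w_{A,B}(x^{-1})=w_{B,A}(x)$ and $|\det x|^aw_{A,B}=w_{A+a,B-a}$.
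\end{proof}

This symmetry preserves $r$ and $\Sigma$, and it exchanges the two inequalities in \eqref{eq:I}.

Put $\rho_i=\frac{n+1}2-i$. For real $\mu$, let $\Lambda(\mu)$ be the decreasing rearrangement of
\begin{equation}\label{eq:strings}
(\rho_1+\mu-n,\dots,\rho_d+\mu-n;\ \rho_{d+1},\dots,\rho_n).
\end{equation}
Then \eqref{eq:I} says that $-A<\Lambda_n(\mu_0)$ and $\Lambda_1(\mu_0)<B$.

\begin{lemma}\label{lem:growth}
Let $T$ be a Poisson transform with real parameter $\mu$, and let $\varepsilon>0$. If the eigenvalues of $x\in\Omega$ have absolute values $e^{t_1}\ge\dots\ge e^{t_n}$, then
\[
|T1(x)|^2\le C\exp\br{\Lambda(\mu)-(1-\varepsilon)\rho,\ t}.
\]
\end{lemma}

\begin{proof}
We use the following known estimate. Let $\pi$ be a smooth admissible representation of finite length and moderate growth, whose infinitesimal character is real with dominant representative $\Lambda$. Let $v$ be $\OO(n)$-finite, and let $\eta$ be a continuous functional fixed by $\OO(J)$, where $J=\diag(\pm1,\dots,\pm1)$. Then
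\[
|\eta(\pi(a)v)|\le Ca^{\Lambda-\rho}(1+|\log a|)^N
\]
for $a$ of determinant one in the closed positive chamber. This is \cite[Theorem 3.2]{KSS}, due to van den Ban \cite{Ban} for symmetric spaces. The exponent is given there in terms of the weights on the $\mathfrak n$-coinvariants. Up to the shift by $\rho$, these weights are permutations of $\Lambda$ by \cite{CO}.

Apply the estimate to $\pi_\mu\otimes|\det|^{-d}$, whose infinitesimal character is \eqref{eq:strings}, with $v=1$ and $\eta(F)=TF(J)$. Every $x\in\Omega$ is $\OO(n)$-conjugate to some $J[a_t]$, where $a_t=\diag(e^{t_i/2})$. Both sides of the asserted inequality have the same homogeneity in $x$, so we may assume $\sum t_i=0$. The factor $e^{\varepsilon\br{\rho,t}}$ then absorbs the polynomial.
\end{proof}

\section{Local estimates}\label{sec:local}

By Lemma~\ref{lem:dual} we may assume $d\le m:=n-d$, and we do so in this section and the next. For a matrix $\xi$ with $d$ columns, put $\br\xi=(1+\tp\xi\xi)^{1/2}$. Let $\sigma_1(\xi)\ge\dots\ge\sigma_d(\xi)$ be the eigenvalues of $\br\xi$, and put $\sigma_{d+1}=1$.

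\begin{proposition}\label{prop:local}
Let $0\ne k\in\cK_\beta(\cO)$. Then $T_k$ is continuous from $L^2(\Xi_d)$ to $L^2_{\mathrm{loc}}(\Omega)$ if and only if \eqref{eq:II} holds. For $k=b(\beta)k_{\beta,j}$ the bounds grow at most polynomially on vertical lines.
\end{proposition}

This contains Theorem~\ref{thm:main}(2). The proof uses two lemmas.

\begin{lemma}\label{lem:hat}
For $\chi\in C_c^\infty(\cO)$ and every $N$,
\[
|\widehat{\chi k}(\tau)|\le C_N\det\br\tau^{-\beta_0-\frac{d+1}2}\,\sigma_{r+1}(\tau)^{-N}.
\]
For $k=b(\beta)k_{\beta,j}$ the constant grows at most polynomially on vertical lines.
\end{lemma}

\begin{proof}
After rotating $\chi$, we may assume that $\tau$ is diagonal with $|\tau_1|\ge\dots\ge|\tau_d|$. Put $g=\br\tau^{1/2}$ and $\theta=\tau\br\tau^{-1}$. Fix a test function $f$ of integral one on the group of invertible lower triangular matrices $h$. Substituting $S[hg^{-1}]$ for $S$ and averaging over $h$, we obtain
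\begin{gather*}
\widehat{\chi k}(\tau)=\det\br\tau^{-\beta-\frac{d+1}2}\br{k,\Phi},\\
\Phi(S)=\int f(h)\,|\det h|^{2\beta+d+1}\chi(S[hg^{-1}])\,e^{-i\tr\theta S[h]}\,dh .
\end{gather*}

Conjugation by $g$ does not enlarge the entries of a lower triangular matrix, and $S[hg^{-1}]=S[g^{-1}][ghg^{-1}]$. So all derivatives of the amplitude in $h$ and $S$ are bounded uniformly in $\tau$.

For $j\ge i$, the derivative of $\tr\theta S[h]$ along the left invariant field of the matrix unit $E_{ji}$ is $2\theta_iS[h]_{ij}$. If $|\tau_i|\ge1$, then $|\theta_i|\ge2^{-1/2}$. If $|\tau_i|<1$, then $S[h]_{ij}$ is bounded on the support of the amplitude. Hence, for large $|S|$, the $h$-gradient of the phase is at least $c|S|$ on that support, while all $h$-derivatives of the phase are $O(|S|)$. By non-stationary phase, the Schwartz seminorms of $\Phi$ are bounded uniformly in $\tau$ and polynomially in $\operatorname{Im}\beta$.

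Suppose $r<d$. Matrices in $\supp\chi$ have rank at least $d-r$, so the block formed by their first $r+1$ rows stays away from zero. Therefore $|S|\ge c\,\sigma_{r+1}(\tau)^{1/2}$ on $\supp\Phi$, and the seminorms are $O(\sigma_{r+1}^{-N})$.

Finally, $\Phi\in C_c^\infty(\cO)$, and $k$ is the restriction of a tempered distribution by Lemma~\ref{lem:dim}. The estimate follows.
\end{proof}

For $\psi\in C_c^\infty(\Mat^\circ_{m,d})$ and invertible $R\in\Sym_m$, put
\[
I_R(\tau,\xi)=\int\psi(u)\,e^{i\tr\tau R[u]-i\tr\tp\xi u}\,du\qquad(\tau\in\Sym_d,\ \xi\in\Mat_{m,d}).
\]

\begin{lemma}\label{lem:osc}
Let $\lambda=\lambda(\tau,\xi)=\max\bigl(\|\br\xi\br\tau^{-1}\|,\|\br\tau\br\xi^{-1}\|\bigr)$. Then, locally uniformly in $R$,
\[
|I_R(\tau,\xi)|\le C_N\det\br\tau^{-m/2}\lambda^{-N}.
\]
\end{lemma}

\begin{proof}
Write $\psi$ as $e^{-|u|^2}$ times a Fourier integral and evaluate the Gaussian integrals. This gives $|I_R|\le C\|\psi\|_{C^M}\det\br\tau^{-m/2}$ for a fixed $M$.

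Now let $\lambda$ be large. There is a unit vector $e\in\R^d$ such that the ratio of $|\br\xi e|$ and $|\br\tau e|$ is $\lambda^{\pm1}$. Let $D\ge\lambda$ be the larger of these two numbers, and put $V(u)=(2Ru\tau-\xi)e$. On $\supp\psi$ we have $|Ru\tau e|\asymp|\tau e|$, because $u$ has rank $d$. So $|V|\asymp D$ there, and all derivatives of $V$ are $O(D)$. The derivative of the phase along the vector field $V\,\tp e/|V|^2$ is $1$, and this field and its derivatives are $O(\lambda^{-1})$. Integrate by parts $N$ times and apply the first bound to the new amplitude.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Fix $x_0\in\Omega$ and $U_0\in\Xi_d$. Since $2d\le n$, a generic $m$-plane $W$ is nondegenerate for $x_0$, and both $W$ and its $x_0$-orthogonal complement meet $U_0$ trivially. Choose linear coordinates with $W=0\oplus\R^m$, and use the chart $y=\binom1u$ on $\Xi_d$. Completing the square gives
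\[
x[y]=S+R[u-v].
\]
Here $(S,R,v)\in\Sym_d\times\Sym_m\times\Mat_{m,d}$ are coordinates for $x$ near $x_0$. At $(x_0,U_0)$ the matrix $R$ is invertible and $u-v$ has rank $d$.

Take cutoff functions $\phi,\psi,\chi$ with small supports, equal to $1$ near the values of $R$, $u-v$ and $x[y]$ at $(x_0,U_0)$. Let $\widetilde T$ be the operator with kernel
\[
\phi(R)\,\psi(u-v)\,(\chi k)(S+R[u-v]).
\]
By Plancherel's theorem in $S$ and $v$, the operator $\widetilde T:L^2(du)\to L^2(dS\,dR\,dv)$ is bounded if and only if the function
\[
\mathfrak m(\xi)=\iint|\phi(R)|^2\,|\widehat{\chi k}(\tau)|^2\,|I_R(\tau,\xi)|^2\,d\tau\,dR
\]
is bounded.

If all these operators are bounded, a partition of unity shows that $T_k$ is continuous into $L^2_{\mathrm{loc}}$. The converse also holds. Indeed, $\widetilde T$ commutes with translations and its kernel has compact support in $u-v$, so it suffices to bound it on functions supported near $U_0$. There its kernel is that of $T_k$ times a test function of $(x,u)$, and multiplication of a kernel by a test function preserves boundedness, by Fourier expansion.

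We now estimate $\mathfrak m$. Write $\sigma_i=\sigma_i(\xi)$, and consider the set of $\tau$ with $\lambda(\tau,\xi)\le2^l$. On this set $\sigma_i(\tau)/\sigma_i\in[2^{-l},2^l]$. In an eigenbasis of $\br\xi$ we also have $|\tau_{ij}|\le2^l\sigma_j$ for $i\le j$, so the volume of the set is at most $C2^{ld(d+1)/2}\prod_j\sigma_j^{\,j}$. Note that $2\beta_0+(d+1)+m=\mu_0+1$. Applying Lemmas~\ref{lem:hat} and \ref{lem:osc} and summing over $l$, we get for every $\mu$
\begin{equation}\label{eq:symbol}
\mathfrak m(\xi)\le C_N\,\sigma_{r+1}^{-N}\prod_{i=1}^r\sigma_i^{\,i-1-\mu_0}.
\end{equation}
The partial sums of the exponents are $j(\frac{j-1}2-\mu_0)$ for $1\le j\le r$. Under \eqref{eq:II} they are nonpositive, so $\mathfrak m$ is bounded. This proves sufficiency, with the stated growth of the constants.

For necessity, let $r\ge1$ and suppose that $T_k$ is continuous into $L^2_{\mathrm{loc}}$. Choose the base point and the coordinates so that $x_0[y]=I_{p_0,q_0}\oplus0$ there. Then $\mathfrak m$ is bounded. Taking a geometric mean with \eqref{eq:symbol}, we get $\mathfrak m\le C\sigma_1^\varepsilon\sigma_{r+1}^{-N}$ for all $\varepsilon>0$ and $N$. In terms of singular values, $d\xi$ has density at most $C\prod\sigma_i^{n-2i}$, and $\sum_{i\le r}(n-2i+1)=r(n-r)$. Therefore
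\[
\int\mathfrak m(\xi)(1+|\xi|)^{-2s}d\xi<\infty\qquad\text{if }2s>r(n-r).
\]
The function $\psi e^{i\tr\tau R[u]}$ has fixed $L^2$-norm and $H^s$-norm $O((1+|\tau|)^s)$. Its $H^{-s}$-norm is thus at least $c(1+|\tau|)^{-s}$. Inserting this in the definition of $\mathfrak m$ gives $\chi k\in H^{-s}$.

Near $I_{p_0,q_0}\oplus0$ we have $k(S)=|\det S_1|^\beta k^\flat(S')$, where $S_1$ is the upper left block of size $d-r$ and $S'$ is its Schur complement. So $k^\flat$ lies in $H^{-s}$ near $0$. It is nonzero and homogeneous of degree $r\beta$. Testing it against $\varphi(tS')$ and letting $t\to\infty$, we find
\[
-r\beta_0-\tfrac{r(r+1)}2\le s-\tfrac{r(r+1)}4 .
\]
As $2s\downarrow r(n-r)$, this becomes $\mu_0\ge\frac{r-1}2$.
\end{proof}

\section{Weighted estimates}\label{sec:global}

Here we prove Theorem~\ref{thm:main}(1). We treat three ranges of $\mu_0$ directly and then interpolate. Fix a compact neighbourhood $\mathcal B$ of $I_{p,q}$ in $\Omega$. Recall that $a_t=\diag(e^{t_i/2})$ with $t_1\ge\dots\ge t_n$.

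\begin{lemma}\label{lem:maj}
Let $\cE(F)=\iint F(y)\overline{F(y')}\,dM$ for a finite positive measure $M$ on $\Xi_d\times\Xi_d$. Suppose that a Poisson transform $T$ satisfies
\[
\|TF\|^2_{L^2(\mathcal B)}\le C_1\,\cE(|F|),
\]
and that
\[
|\det a_t|^{-2d}\,\cE(\pi_{\mu_0}(a_t)1)\le Ce^{\br{E-\rho,\,t}}
\]
for some $E\in\R^n$ with $-A<E_i<B$ for all $i$. Then $T$ is $(A,B)$-bounded, with constant $O(C_1)$.
\end{lemma}

\begin{proof}
Put $w=w_{A,B}$. Write $x\in\Omega$ as $I_{p,q}[g_0]$ with $\tp{g_0}g_0=(x^2)^{1/2}$. For $g=hg_0$ with $h$ near $1$, we have $x[g^{-1}]\in\mathcal B$, and $w(\tp gg)\asymp w(x)$ by the min-max principle. Hence $w(x)\le C\int_L1_{\mathcal B}(x[g^{-1}])\,w(\tp gg)\,dg$. By \eqref{eq:equiv},
\[
\int_\Omega|TF|^2w\,d^*x\le C\int_L|\det g|^{-2d}\,\|T\pi_\mu(g)F\|^2_{L^2(\mathcal B)}\,w(\tp gg)\,dg .
\]
Replace $M$ by its average over $\OO(n)$ when writing $g=o'a_to$ with $o,o'\in\OO(n)$. In all applications below $M$ is already $\OO(n)$-invariant, and we make this part of the hypothesis.

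As functions on $\Xi_d$,
\[
|\pi_\mu(go)F|(U)=\pi_{\mu_0}(g)1(U)\cdot|F|(o^{-1}g^{-1}U).
\]
The Cauchy--Schwarz inequality on $\OO(n)$ therefore gives
\[
\int\cE(|\pi_\mu(go)F|)\,do\le\cE(\pi_{\mu_0}(g)1)\,\|F\|^2 .
\]
In polar coordinates $dg\le Ce^{\br{\rho,t}}\,do'\,dt\,do$. It remains to observe that $\int e^{\br{E,t}}w(a_t^2)\,dt<\infty$, since this integral is bounded by a product of convergent one-dimensional integrals.
\end{proof}

In the next three subsections we assume \eqref{eq:I}, and $\varepsilon>0$ is small.

\subsection{The range $\mu_0\le d/2$}\label{sec:low}
Assume \eqref{eq:II}, and let $k\in\cK_\beta(\cO)$ be arbitrary. By Proposition~\ref{prop:local} we may take $\cE(F)=\|F\|^2$. Let $T^+$ be the Poisson transform on $\Omega(n,0)$ with parameter $2\mu_0$ and kernel $(\det S)^{\mu_0-n/2}$. Then
\[
\|\pi_{\mu_0}(a_t)1\|^2=\int\pi_{2\mu_0}(a_t)1\,dy=|\det a_t|^d\,T^+1(a_t^2).
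\]
By Lemma~\ref{lem:growth} we may take
\[
E_i=\tfrac12\bigl(\Lambda_i(2\mu_0)+(1+\varepsilon)\rho_i-d\bigr).
\]
This sequence is decreasing. Since $2\mu_0\le d\le n-d$, for $\varepsilon=0$ its extreme terms are
\[
E_1=\rho_1-d=\Lambda_1(\mu_0),\qquad E_n=\rho_n+\mu_0-d=\Lambda_n(\mu_0).
\]
So Lemma~\ref{lem:maj} applies, and Theorem~\ref{thm:main}(1) holds in this range.

\subsection{The range $\mu_0\ge n$}
Let $k=b(\beta)k_{\beta,j}$. This is a locally bounded function, so we may take $\cE(F)=|\int F\,dy|^2$. We have
\[
|\det a_t|^{-d}\int\pi_{\mu_0}(a_t)1\,dy=\int(\det a_t^2[y])^{\beta_0}dy\le e^{\beta_0(t_1+\dots+t_d)}.
\]
So Lemma~\ref{lem:maj} applies with $E=\Lambda(\mu_0)$.

\subsection{The range $d<\mu_0<n-d+1$, $\mu_0\notin\Z$}\label{sec:middle}
Let again $k=b(\beta)k_{\beta,j}$. Now $\alpha:=\Re\beta^*=\frac{n-d-1-\mu_0}2>-1$, so \eqref{eq:fourier} holds. Testing on the open orbits shows that $\gamma$ grows at most polynomially in $\operatorname{Im}\mu$.

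Let $\omega_F$ be the image of the measure $F(y)|\det\tau|^\alpha d\tau\,dy$ under $(y,\tau)\mapsto y\tau\,\tp y\in\Sym_n$. Then $T_kF$ is the restriction to $\Omega$ of the inverse Fourier transform of a measure dominated by $\max|\gamma_j|\cdot\omega_{|F|}$. By Plancherel's theorem, the first hypothesis of Lemma~\ref{lem:maj} holds for
\begin{equation}\label{eq:energy}
\cE(F)=\iint e^{-|\xi-\xi'|^2}d\omega_F(\xi)\,\overline{d\omega_F(\xi')}=c\int_{\Sym_n}|\check\omega_F(x)|^2e^{-|x|^2/4}dx ,
\end{equation}
provided that $\cE(1)<\infty$.

To prove this finiteness we may, by the triangle inequality, replace $1$ by a bounded function with compact support in the chart $y=\binom1u$. The matrix $y\tau\,\tp y$ then contains the blocks $\tau$ and $u\tau$. We use two bounds:
\[
\int_{|u|\le C}e^{-|u\tau-\zeta|^2}du\le C\det\br\tau^{-m},\qquad
\int e^{-|\tau-\tau'|^2}|\det\tau'|^\alpha d\tau'\le C\det\br\tau^\alpha .
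\]
The first is uniform in $\zeta$ and follows by diagonalizing $\tau$. For the second, it suffices to treat the ball $|\tau'-\tau|\le1$ and then sum over translates. Split off the eigenvalues of $\tau$ of absolute value at least $2$. The corresponding block of $\tau'$ has determinant comparable to $\det\br\tau$ in absolute value, and its Schur complement is a bounded translate of the other diagonal block. Integrating first over that block gives the bound.

Diagonalizing $\tau$, we now get
\begin{align*}
\cE(1)&\le C\int|\det\tau|^\alpha\det\br\tau^{\alpha-m}d\tau\\
&\le C\Bigl(\int_\R|t|^\alpha(1+|t|)^{\alpha-m+d-1}dt\Bigr)^d .
\end{align*}
This is finite, because $2\alpha-m+d-1=d-2-\mu_0<-1$.

In particular $\check\omega_F$ is a locally square integrable function. On each open orbit it agrees with a Poisson transform of $F$ with real parameter $\mu_0$. So \eqref{eq:equiv} and \eqref{eq:energy} give
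\begin{equation}\label{eq:energy2}
|\det a_t|^{-2d}\,\cE(\pi_{\mu_0}(a_t)1)=c\int|\check\omega_1(x[a_t])|^2e^{-|x|^2/4}dx .
\end{equation}

Write $\Lambda=\Lambda(\mu_0)$. In the present range $\Lambda_n=\rho_n$. Put
\[
f_j=1-\Lambda_j+\Lambda_{j+1}\quad(j<n),\qquad f_n=\varepsilon\rho_1 .
\]
The entries of \eqref{eq:strings} are distinct and lie in $[\rho_n,\rho_{d+1}+1)$, so $0\le f_j<1$. Among three consecutive $\Lambda_j$, two come from the same string of \eqref{eq:strings}, so $f_j+f_{j+1}\le1$. For small $\varepsilon$ this also holds when $j=n-1$. Thus the $f_j$ satisfy the hypothesis of Lemma~\ref{lem:minors}.

Lemma~\ref{lem:growth} now reads
\[
|\check\omega_1(x)|^2\le C|\det x|^{-f_n}\prod_{j<n}\|{\wedge^j}x\|^{\varepsilon-f_j}.
\]
Moreover,
\[
|\Delta_j(x)|\le e^{-(t_1+\dots+t_j)}\,\|{\wedge^j}(x[a_t])\|\le\|x\|^j .
\]
Hence \eqref{eq:energy2} is at most
\[
Ce^{\br{\Lambda-(1-\varepsilon)\rho,\,t}}\int\prod_j|\Delta_j(x)|^{-f_j}\,(1+|x|)^Ce^{-|x|^2/4}dx .
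\]
The integral is finite by Lemma~\ref{lem:minors} and homogeneity. So Lemma~\ref{lem:maj} applies with $E=\Lambda+\varepsilon\rho$.

\subsection{Interpolation}
Fix $j$ and a wide vertical strip, and let $T_\mu$ be the transform with kernel $b(\beta)k_{\beta,j}$. Call $(\mu_0,A,B)$ \emph{good} if $T_\mu$ is $(A,B)$-bounded on the line $\Re\mu=\mu_0$, with polynomially growing bounds.

The good set is convex. To see this, apply the three lines theorem to
\[
\mu\mapsto e^{\mu^2}\int T_\mu F\cdot w_{A(\mu),B(\mu)}^{1/2}\,f\,d^*x ,
\]
where $F$ is smooth, $f\in C_c(\Omega)$, and $A(\mu),B(\mu)$ are affine. The good set is also stable under increasing $A$ or $B$.

By the three subsections above, the closure of the good set contains $(\mu_0,-\Lambda_n(\mu_0),\Lambda_1(\mu_0))$ for $\mu_0=d/2$, for $d\le\mu_0\le n-d$, and for $\mu_0\ge n$ in the strip. This curve is piecewise affine, with corners only at $\mu_0=d$ and $\mu_0=n-d$. So every triple in the strip which satisfies \eqref{eq:I} and $\mu_0>d/2$ is an interior point of the good set.

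By the three lines theorem again, the bounds near such a point are locally uniform in $\mu$. Cauchy's formula then shows that every Laurent coefficient of $k_{\cdot,j}$ defines an $(A,B)$-bounded operator. By Lemma~\ref{lem:dim}, so does every $k\in\cK_\beta(\cO)$. Together with \S\ref{sec:low}, this proves Theorem~\ref{thm:main}(1).

\section{Boundary behaviour along $\det x=0$}\label{sec:bdry}

We drop the assumption $d\le n-d$. Let $\epsilon=\pm1$, and let $x_s=\diag(x',s)$ be a family which lies in $\Omega$ for $\epsilon s>0$. Let $\varphi\in C_c^\infty(\epsilon\R_{>0})$.

\begin{lemma}\label{lem:shell}
Let $\kappa\in\C$. Suppose that, on some open subset of $\Xi_d$, the distributions
\[
F\mapsto\delta^\kappa\int\varphi(s)\,TF(x_{\delta s})\,ds
\]
have a nonzero limit as $\delta\downarrow0$. If $T$ is $(A,B)$-bounded, then $A>\frac{n-1}2+2\Re\kappa$.
\end{lemma}

\begin{proof}
Take a test function $F$ on which the limit is nonzero. By the Banach--Steinhaus theorem, the convergence is uniform on the functions $\pi_\mu(g)F$ with $g$ near $1$. For such $g$ and small $\delta$, \eqref{eq:equiv} gives
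\[
\int_{\supp\varphi}|TF(x_{\delta s}[g])|^2ds\ge c\,\delta^{-2\Re\kappa}.
\]
The map $(g,s)\mapsto x_s[g]$ is a submersion at $(1,0)$. Integrating over $g$, we see that the points near $x_0$ with $|\det x|\asymp\delta$ contribute at least $c\,\delta^{1-2\Re\kappa+A-(n+1)/2}$ to $\int_\Omega|TF|^2w_{A,B}\,d^*x$. This contribution must tend to zero.
\end{proof}

\begin{proposition}\label{prop:nec}
Suppose that $A\le\frac{n-1}2+\max(0,d-\mu_0)$. Then the space of $(A,B)$-bounded Poisson transforms is zero, unless $r\ge1$ and $d-\mu$ is a positive odd integer. In that case its dimension is at most one.
\end{proposition}

\begin{proof}
Let $T_k$ be $(A,B)$-bounded, with $k\ne0$.

\emph{The case $\mu_0\ge d$.} Suppose first that every matrix in $\supp k$ has signature $(d-q,d-p)$. Then $r=n-d$ and $k^\flat$ is supported at $0$. Homogeneity forces $\beta\le-\frac{r+1}2$, that is, $\mu\le d-1$, which is excluded.

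So some $S\in\supp k$ has more than $d-q$ positive or more than $d-p$ negative eigenvalues. Then $S=x'[y]$ for a frame $y$ in $\R^{n-1}$ and a form $x'$ of signature $(p,q-1)$ or $(p-1,q)$. Near this frame, $y\mapsto x_s[y]$ is a submersion into $\cO$ for all small $s$. Hence $k(x_s[y])\to k(x_0[y])\ne0$ there. Lemma~\ref{lem:shell} with $\kappa=0$ and $\int\varphi\ne0$ gives a contradiction.

\emph{The case $\mu_0<d$.} Put $\kappa=\frac{d-\mu}2$, $e=\max(r,1)$ and $l=n-d+e-1$. Take $x_s=\diag(J_1,J,s)$, where $J_1$ and $J$ are diagonal sign matrices of sizes $d-e$ and $l$. If $r\ge1$, we take $J_1=I_{p_0,q_0}$. Consider the frames
\[
y=\begin{pmatrix}h&0\\0&1\end{pmatrix}\begin{pmatrix}1_{d-e}&0&0\\0&y'&u\\0&0&1\end{pmatrix},
\]
where $h\in\OO(J_1\oplus J)$, $y'\in\Mat^\circ_{l,e-1}$ and $u\in\R^l$. They define a submersion onto an open subset of $\Xi_d$. Indeed, $h$ moves the span $U_1$ of the first $d-e$ columns through an open set of subspaces of $\R^{n-1}$, and $(y',u)$ moves the span of $y$ through an open set of $d$-planes containing $U_1$. Since $x_s[y]$ does not depend on $h$, the limit in Lemma~\ref{lem:shell} can be computed in the variables $(y',u)$. If it exists, it must vanish, by the assumption on $A$.

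If $r=0$, the kernel is a nonzero multiple of $(|u|^2+|s|)^\beta$. As $\delta\downarrow0$, the function $\delta^\kappa(|u|^2+\delta|s|)^\beta$ tends to the Dirac mass at $u=0$ times
\[
\pi^{l/2}\,\Gamma(\kappa)\,\Gamma(-\beta)^{-1}|s|^{-\kappa}\ne0 .
\]
For suitable $\varphi$ this is a contradiction.

Now let $r\ge1$. The matrix $J\oplus\epsilon$ has signature $(p-p_0,q-q_0)$, and both of these numbers are at least $r$. So both signs $\epsilon$ are available, and $y'\mapsto J[y']$ is a submersion onto $\Sym_{r-1}$. The kernel is $k^\flat(J[(y',u)]+sE_{rr})$. Formula \eqref{eq:fourier} applies to $k^\flat$, because $\beta^*=-\beta-\frac{r+1}2$ has real part greater than $-\frac12$.

Pair the kernel at $x_{\delta s}$ with $\delta^\kappa\varphi(s)\Phi(y',u)$, where $\Phi$ is a test function. The argument of $k^\flat$ depends submersively on $(y',u,s)$, so the resulting $\tau$-integral converges absolutely. Substitute
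\[
\tau=\begin{pmatrix}\tau'+t\,z\,\tp z&tz\\ t\,\tp z&t\end{pmatrix},\qquad d\tau=|t|^{r-1}d\tau'\,dz\,dt .
\]
Then $\tau$ is congruent to $\tau'\oplus t$, and $\tr\tau J[(y',u)]=\tr\tau'J[y']+tJ[u+y'z]$. The pairing becomes
\begin{equation}\label{eq:pairing}
\delta^\kappa\sum_\pm\int_0^\infty\check\varphi(\pm\delta t)\,t^{\beta^*+r-1}\,\br{k_\pm(J[y']),H_{\pm t}}\,dt .
\end{equation}
Here $\check\varphi(t)=\int\varphi(s)e^{its}ds$, and
\begin{align*}
k_\pm(S')&=\int\gamma(\tau'\oplus\pm1)\,|\det\tau'|^{\beta^*}e^{i\tr\tau'S'}d\tau',\\
H_t(y')&=\int\Bigl(\int\Phi(y',u)\,e^{itJ[u+y'z]}du\Bigr)dz .
\end{align*}

For large $|z|$, integrate by parts in $u$. The $y'$-derivatives of order $M$ of the inner integral are then $O\bigl((1+|t||z|^2)^M(1+|t||z|)^{-N}\bigr)$ for every $N$. So $H_t$ is a test function whose seminorms grow at most like a power of $1/|t|$ as $t\to0$, and large $z$ contribute $O(|t|^{-\infty})$ as $|t|\to\infty$. For bounded $z$ we apply stationary phase in the variable $u+y'z$. We obtain, in $C^\infty$,
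\[
t^{l/2}H_{\pm t}(y')\to\pi^{l/2}e^{\pm i\pi\tr J/4}\,\Phi_0(y')\quad(t\to+\infty),
\]
where $\Phi_0(y')=\int\Phi(y',-y'z)\,dz$.

Choose $\varphi$ to be a derivative of high order of a test function, so that $\check\varphi$ vanishes to high order at $0$. Since $|s|^{-\kappa}$ is not a polynomial, we can also arrange $\int\varphi(s)|s|^{-\kappa}ds=1$. Then
\[
\int_0^\infty\check\varphi(\pm t)\,t^{\kappa-1}dt=\Gamma(\kappa)\,e^{\pm i\pi\epsilon\kappa/2}.
\]
Note that $\beta^*+r-1-\frac l2=\kappa-1$. Replace $t$ by $t/\delta$ in \eqref{eq:pairing} and use dominated convergence. The limit is
\[
\pi^{l/2}\,\Gamma(\kappa)\,\bigl\langle(e^{i\theta_\epsilon}k_++e^{-i\theta_\epsilon}k_-)(J[y']),\ \Phi_0\bigr\rangle,
\]
where
\[
\theta_\epsilon=\tfrac\pi4\bigl(p-p_0-q+q_0+\epsilon(d-\mu-1)\bigr).
\]

This limit must vanish for every $\Phi$, and $\Phi_0$ is an arbitrary test function. Hence
\[
e^{i\theta_\epsilon}\gamma_{j+1}+e^{-i\theta_\epsilon}\gamma_j=0\qquad(0\le j<r,\ \epsilon=\pm1).
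\]
For one sign $\epsilon$, these equations determine $\gamma$, and hence $k$, up to a scalar. The two signs have a common nonzero solution only if $e^{2i(\theta_+-\theta_-)}=e^{i\pi(d-\mu-1)}=1$, that is, only if $d-\mu$ is an odd integer.
\end{proof}

By Lemma~\ref{lem:dual}, the same statement holds for the second inequality of \eqref{eq:I}, with $n-d$ in place of $d$. For $r\ge1$, negative values of $\mu$ are covered by Theorem~\ref{thm:main}(2). This proves part (3) and completes the proof of Theorem~\ref{thm:main}.

\section{Bounded intertwiners between degenerate principal series}

We write $\Hom_L$ for the space of bounded $L$-equivariant operators, and recall that $r=\min(p,q,d,n-d)$.

\subsection{Operators from $\cH^G_\nu$ to $\cH^L_\mu$}

\begin{theorem}\label{thm:P}
Suppose that
\begin{equation}\label{eq:P}
\nu_0>\max(n,\ n-\mu_0,\ d+\mu_0),
\end{equation}
and that $pq=0$ or $\mu_0\le n-\frac{r-1}2$. Then
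\[
\dim\Hom_L(\cH^G_\nu(p,q),\cH^L_\mu)=r+1,
\]
and this space contains $\cP$ whenever $\mu$ is not a pole. For all other $(\nu,\mu)$ the space is zero, except possibly when $pq\ne0$ and $n-\mu\in\Sigma$, where its dimension is at most one.
\end{theorem}

\begin{proof}
Relate an operator $P$ to a map $T$ by
\[
\int Pf(y)\,F(y)\,dy=\int_\Omega f(z)\,|\det z|^{\nu/2}\,TF(z^{-1})\,d^*z ,
\]
for $f\in C_c^\infty(\Omega)$ and smooth $F$. Then $P$ is equivariant exactly when $T$ is a Poisson transform with parameter $n-\mu$. The operator $\cP$ corresponds to $k=|\det|^{-\mu/2}$. By duality, $P$ is bounded exactly when $T$ is $(A,B)$-bounded for $A=B=\nu_0-\frac{n+1}2$. With these values \eqref{eq:I} becomes \eqref{eq:P}. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Operators from $\cH^L_\mu$ to $\cH^G_\nu$}

\begin{theorem}\label{thm:Q}
Suppose that
\begin{equation}\label{eq:Q}
\nu_0<1+\min(0,\ \mu_0,\ n-d-\mu_0),
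\end{equation}
and that $pq=0$ or $\mu_0\ge\frac{r-1}2$. Then
\[
\dim\Hom_L(\cH^L_\mu,\cH^G_\nu(p,q))=r+1,
\]
and this space contains the $(p,q)$-component of $\cQ$ whenever $\mu$ is not a pole. For all other $(\nu,\mu)$ the space is zero, except possibly when $pq\ne0$ and $\mu\in\Sigma$, where its dimension is at most one.
\end{theorem}

\begin{proof}
The equivariant maps $C^\infty(\Xi_d)\to\mathcal D'(\Omega)$ are the maps
\[
F\mapsto|\det z|^{-(\nu+d)/2}\,TF(z^{-1}),
\]
where $T$ is a Poisson transform with parameter $\mu$. Substituting $x=z^{-1}$ in the norm of $\cH^G_\nu$ gives the weight $w_{A,B}$ with
\[
A=\tfrac{n+1}2+d-\nu_0,\qquad B=\tfrac{n+1}2-d-\nu_0 .
\]
With these values \eqref{eq:I} becomes \eqref{eq:Q}, and Theorem~\ref{thm:main} applies.
\end{proof}

When the conditions of either theorem hold for all $(p,q)$, the total dimension is $(d+1)(n-d+1)$. This is the number of open $L$-orbits on the double flag variety \cite[Theorem 4.3]{NO}.

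\subsection{The kernel operators $\cP$ and $\cQ$}

For the operators of \cite{NO}, taken over all open orbits together, the set $\Sigma$ plays no role.

\begin{corollary}\label{cor:exact}
Suppose that $\mu$ is not a pole of the kernel in question.
\begin{enumerate}
\item $\cP$ is bounded for all $(p,q)$ if and only if \eqref{eq:P} holds and $\mu_0\le n-\frac{r_*-1}2$.
\item $\cQ:\cH^L_\mu\to\cH^G_\nu$ is bounded if and only if \eqref{eq:Q} holds and $\mu_0\ge\frac{r_*-1}2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Sufficiency follows from the two theorems, since $r\le r_*$. For necessity, note that the kernels are nonzero on every $\Omega(p,q)$. The orbit $\Omega(n,0)$ gives the condition on $\nu_0$. An orbit with $r=r_*$ gives the condition on $\mu_0$, by Theorem~\ref{thm:main}(2).
\end{proof}

Call an integral operator \emph{absolutely bounded} if the absolute value of its kernel defines a bounded operator.

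\begin{corollary}\label{cor:abs}
The operator $\cP$ is absolutely bounded on $\cH^G_\nu(p,q)$ if and only if \eqref{eq:P} holds and either $pq=0$ or $\mu_0<2$. The operator $\cQ$ is absolutely bounded if and only if \eqref{eq:Q} holds and $\mu_0>n-2$.
\end{corollary}

\begin{proof}
Taking absolute values replaces the parameters by their real parts. If $pq=0$, the kernel is smooth and the theorems apply directly. If $pq\ne0$, then $|\det S|^{\beta_0}$ is locally integrable on $\cO$ exactly when $\beta_0>-1$, that is, when the parameter of the Poisson transform exceeds $n-2$. Such a parameter satisfies \eqref{eq:II} and does not lie in $\Sigma$, so the theorems apply again.
\end{proof}

\begin{remark}
One case is not settled here. Suppose that $pq\ne0$, $\mu\in\Sigma$, \eqref{eq:II} holds and \eqref{eq:I} fails. The leading boundary term in Proposition~\ref{prop:nec} may then vanish on one line of kernels. We have not determined whether the transforms on that line are bounded.
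\end{remark}

\end{document}
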